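\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ur}{\underline{r}}

\begin{document}

\title[The critical drift of a Brownian flow]{The critical radial drift for a Brownian flow to hit the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow in $\R^n$ in which all points are driven by the same Brownian motion and are pushed away from the origin by a drift of size $F(|x|)/|x|$, where $F$ is nonnegative, bounded and Lipschitz. Lee, Mueller and Neuman showed that a set with nonempty interior can hit the origin if $F\leq c^*n^{3/4}$, and cannot if $F\geq C^*n$. We prove that the transition takes place at
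\[
F(0)=\frac n2+\Big(\frac2e\Big)^{n/2+o(n)}.
\]
In every dimension $n\geq2$ it lies strictly above $n/2$ and no higher than $(n+3)/2$.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

This paper asks how strong a radial drift must be to keep a whole Brownian flow away from the origin. Throughout, $W$ is a standard Brownian motion in $\R^n$, the function $F:[0,\infty)\to[0,\infty)$ is bounded and Lipschitz, and $\A_0\subset\R^n$ is at positive distance from the origin. The flow is given by
\begin{equation}\label{eq:flow}
d\phi_t(x)=F(|\phi_t(x)|)\frac{\phi_t(x)}{|\phi_t(x)|^2}\,dt+dW_t,\qquad \phi_0(x)=x,
\end{equation}
where $|\cdot|$ is the Euclidean norm. Let $\tau(\A_0)$ be the first time at which the image of $\A_0$ reaches the origin (see Section \ref{sec:setup}), and let
\[
G_{\A_0,F,n}=\{\tau(\A_0)<\infty\}.
\]

We first review what is known. For $n=1$ and constant $F$, equation \eqref{eq:flow} describes Bessel processes of dimension $1+2F$. The flow preserves order, and it can hit the origin exactly when $F<1/2$. For $n\geq2$ a fixed initial point almost surely misses the origin, so only exceptional points can hit it. This problem was introduced by Lee, Mueller and Neuman \cite{LMN}. They found constants $c^*,C^*>0$, independent of $n$, with the following properties. If $F\geq C^*n$, then $P(G_{\A_0,F,n})=0$. If $F\leq c^*n^{3/4}$, then this probability is one for a half-space, and is positive for every set with nonempty interior. To our knowledge these bounds have not been improved.

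In the language of stochastic flows, the question is whether \eqref{eq:flow} is strongly complete on $\R^n\setminus\{0\}$. General criteria for strong completeness are due to Li \cite{Li}. Examples in which exceptional points escape to infinity were given by Li and Scheutzow \cite{LS} and, with additive noise, by Chemnitz, Engel and Scheutzow \cite{CES}.

A second related subject is the equation with the attracting drift $-\beta x/|x|^2$, which is the time reversal of \eqref{eq:flow} for $F\equiv\beta$. The squared norm of a solution has drift $n-2\beta$, and for $\beta\geq n/2$ no weak solution starts from the origin; see \cite{KS1,KS2}, where the noise is normalized differently. Together with the case $n=1$, this suggests that the critical drift is $n/2$. We show that this guess is wrong in every dimension $n\geq2$, that the error is exponentially small, and we find the exponent. It is
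\[
I=\frac{1-\log2}{2},\qquad\text{so that}\qquad e^{-In}=(2/e)^{n/2}.
\]

Our first theorem gives conditions under which the origin is not hit.

\begin{theorem}\label{thm:no}
We have $P(G_{\A_0,F,n})=0$ in each of the following cases.
\begin{enumerate}
\item[(i)] $n\geq1$ and $F(0)>(n+3)/2$.
\item[(ii)] $0<\theta<I$, $n\geq n_0(\theta)$, and $F(0)>n/2+e^{-\theta n}$.
\end{enumerate}
\end{theorem}

The next two theorems go in the other direction. A half-space hits the origin with probability one, and smaller sets do so with positive probability.

\begin{theorem}\label{thm:half}
For every $n\geq2$ there is $\eta_n>0$ with the following property. If $F\leq n/2+\eta_n$ everywhere and $\A_0=\{x\in\R^n:x_1\geq1\}$, then $P(G_{\A_0,F,n})=1$.
\end{theorem}

\begin{theorem}\label{thm:hit}
Let $\A_0$ have nonempty interior. We have $P(G_{\A_0,F,n})>0$ in each of the following cases.
\begin{enumerate}
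\item[(i)] $n\geq2$ and $F(0)<n/2+\eta_n$.
\item[(ii)] $\theta>I$, $n\geq n_0(\theta)$, and $F(0)<n/2+e^{-\theta n}$.
\end{enumerate}
\end{theorem}

As pointed out in \cite{LMN}, there is no comparison principle for $|\phi_t(x)|$, so the critical drift has to be defined from both sides. Let $\beta_-(n)$ be the supremum of all $\beta$ such that $P(G_{\A_0,F,n})>0$ whenever $F(0)<\beta$ and $\A_0$ has nonempty interior. Let $\beta_+(n)$ be the infimum of all $\beta$ such that $P(G_{\A_0,F,n})=0$ whenever $F(0)>\beta$. Theorems \ref{thm:no} and \ref{thm:hit} give the following.

\begin{corollary}
For every $n\geq2$,
\[
\frac n2<\beta_-(n)\leq\beta_+(n)\leq\frac{n+3}2,
\]
and as $n\to\infty$,
\[
\beta_\pm(n)=\frac n2+\Big(\frac2e\Big)^{n/2+o(n)}.
\]
\end{corollary}

We do not prove that $\beta_-(n)=\beta_+(n)$. This remains open, although the two numbers are exponentially close.

Here is the reason for the correction to $n/2$. After reversing time, hitting means that some solution leaves the origin. When $F\equiv n/2$, the squared norm of any one solution is a martingale. The outermost of many solutions does better than a martingale, because it can be overtaken by another one. Overtaking is impossible on a half-line and possible for $n\geq2$. In high dimensions it requires a certain diffusion to cross a potential barrier of height $In$. The resulting gain, of order $e^{-In}$, has to make up for the loss $2F-n$.

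Time reversal is a familiar tool in the study of SLE \cite{RS}. Following two points on a curve and switching to the one in front is an idea of Cranston, Scheutzow and Steinsaltz \cite{CSS}, which also appears in \cite{CES}. Replacing a set by a ball at a sequence of stopping times is taken from \cite{LMN}. The proofs use only standard stochastic calculus, as found in \cite{RY}.

\section{Precise setup of the flow}\label{sec:setup}

For each continuous path $W$, \eqref{eq:flow} is an ordinary differential equation for $\phi-W$. The drift is bounded and Lipschitz outside every ball centered at the origin. So for $x\ne0$ there is a unique solution on a maximal interval $[0,\tau_x)$, and it depends continuously on $x$. If $\tau_x<\infty$, then $\phi_t(x)\to0$ as $t\uparrow\tau_x$, since a solution cannot cross a fixed annulus infinitely often in finite time. As in \cite{LMN}, we put
\[
\tau^{(N)}(\A)=\inf\Big\{t:\inf_{x\in\A}|\phi_t(x)|\leq 1/N\Big\},\qquad
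\tau(\A)=\lim_{N\to\infty}\tau^{(N)}(\A).
\]
Clearly $\tau(\A)\leq\tau_x$ for $x\in\A$. We call $F$ \emph{safe} if, almost surely, $\tau_x=\infty$ for all $x\neq0$.

\begin{lemma}\label{lem:local}
\textup{(i)} If $\tau(\A_0)<\infty$, then $\tau_x<\infty$ for some $x$ in the closure of $\A_0$. Hence $F$ is safe if and only if $P(G_{\A_0,F,n})=0$ for every $\A_0$.

\textup{(ii)} If $F$ agrees with a safe function near $0$, then $F$ is safe.
\end{lemma}

\begin{proof}
(i) Choose $x_N\in\A_0$ whose solutions come within $2/N$ of the origin before time $\tau(\A_0)+1$. The $x_N$ are bounded, because the drift is bounded outside the unit ball. By continuous dependence, any limit point $x$ has $\tau_x<\infty$.

(ii) A solution that reaches the origin stays, from some rational time $t_0$ on, in the region where the two functions agree. It then solves the equation with the safe function, driven by $W_{t_0+t}-W_{t_0}$. For each $t_0$ the probability that such a solution reaches the origin is zero.
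\end{proof}

Next we reverse time, and rescale it by a factor $n$. Fix $T>0$ and set
\[
w_t=W_{(T-t)/n}-W_{T/n},\qquad f=F/n .
\]
Then $w$ is a Brownian motion whose coordinates have variance $t/n$. Path by path, $\phi$ solves \eqref{eq:flow} on a time interval if and only if $X_t=\phi_{(T-t)/n}$ solves
\begin{equation}\label{eq:back}
dX_t=-f(|X_t|)\frac{X_t}{|X_t|^2}\,dt+dw_t
\end{equation}
on the corresponding interval. We extend $w$ to all $t\geq0$ and write $(\F_t)$ for its augmented filtration.

A \emph{trajectory} is a solution of \eqref{eq:back} started at some time from a nonzero point. It is \emph{alive} until it reaches the origin. All trajectories are defined simultaneously. A trajectory is \emph{adapted} if it starts at a stopping time, from a point which is known at that time. We apply stochastic calculus only to adapted trajectories. For these,
\begin{equation}\label{eq:square}
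d|X|^2=(1-2f(|X|))\,dt+2X\cdot dw .
\end{equation}

We call $F$ \emph{flat} if
\[
|F(r)-n/2|\leq2\quad\text{and}\quad r|F'(r)|\leq1\quad\text{for almost every }r .
\]
If $n/2\leq F(0)\leq(n+3)/2$, then $F(\cdot\wedge R)$ is flat for all small $R>0$. Brownian scaling $X_t\mapsto\lambda X_{t/\lambda^2}$ replaces $F$ by $F(\cdot/\lambda)$. It preserves flatness and all bounds on $F$, and we use it freely.

Finally we describe the motion of two distinct trajectories $X,Y$. Put
\[
U=Y-X,\qquad \ee=\frac U{|U|},\qquad \Sigma=|X|^2+|Y|^2,\qquad \ur=|X|\wedge|Y|,
\]
and
\begin{equation}\label{eq:a}
a=a(X,Y)=\frac{|Y|^2-|X|^2}{|U|\sqrt\Sigma}=\frac{\ee\cdot(X+Y)}{\sqrt\Sigma}\in[-\sqrt2,\sqrt2].
\end{equation}
Thus $X$ overtakes $Y$ when $a$ becomes negative. If $|X|<|Y|$, then
\begin{equation}\label{eq:low}
a\geq\frac{|Y|-|X|}{|Y|+|X|}\geq1-2\frac{|X|}{|Y|}.
\end{equation}
We also write $k_X=f(|X|)/|X|^2$, and
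\[
\mathsf M(x,y)u=-\frac u{2|x|^2}+\frac{u\cdot(x+y)}{2|x|^2|y|^2}\,y .
\]

\begin{lemma}\label{lem:two}
Let $n\geq10$ and let $F$ be flat. Then $|\dot U|\leq|U|/\ur^2$ and
\begin{equation}\label{eq:U}
\dot U=-k_XU+(k_X-k_Y)Y=\mathsf M(X,Y)U+O\Big(\frac{|U|}{n\ur^2}\Big).
\end{equation}
If $X$ and $Y$ are adapted, then
\begin{equation}\label{eq:da}
da=\frac{\Sigma}{4|X|^2|Y|^2}\,a(1-a^2)\,dt+\zeta\cdot dw+O\Big(\frac1{n\ur^2}\Big)dt,
\end{equation}
where the vector $\zeta=2\ee/\sqrt\Sigma-a(X+Y)/\Sigma$ satisfies
\begin{equation}\label{eq:zeta}
|\zeta|^2=\frac{4-2a^2-a^2|U|^2/\Sigma}{\Sigma},\qquad \zeta\cdot(X+Y)=\frac{a|U|^2}{\Sigma}.
\end{equation}
The implicit constants are absolute.
\end{lemma}

\begin{proof}
Subtracting the equations for $X$ and $Y$ gives the first equality in \eqref{eq:U}. Let $\Delta=|Y|^2-|X|^2=U\cdot(X+Y)$. If $f\equiv1/2$, the result is exactly $\mathsf M(X,Y)U$. The error term and the bound on $|\dot U|$ follow from $|f-1/2|\leq2/n$ and
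\[
\Big|\frac X{|X|^2}-\frac Y{|Y|^2}\Big|=\frac{|U|}{|X||Y|},\qquad
|f(|X|)-f(|Y|)|\leq\frac{|U|}{n\ur}.
\]
Since $2U\cdot Y=\Delta+|U|^2$, we get from \eqref{eq:U} that
\[
\frac d{dt}\log|U|=-\frac{\Sigma(1-a^2)}{4|X|^2|Y|^2}+O\Big(\frac1{n\ur^2}\Big).
\]
By \eqref{eq:square},
\begin{equation}\label{eq:DS}
d\Delta=O\Big(\frac{|U|}{n\ur}\Big)dt+2U\cdot dw,\qquad
d\Sigma=O\Big(\frac1n\Big)dt+2(X+Y)\cdot dw .
\end{equation}
Now apply It\^o's formula to $a=\Delta|U|^{-1}\Sigma^{-1/2}$. The second order terms are $O(1/(n\Sigma))$, because $a$ is linear in $\Delta$, while $d\langle\Delta,\Sigma\rangle=4\Delta\,dt/n$ and $d\langle\Sigma\rangle\leq8\Sigma\,dt/n$. This gives \eqref{eq:da}. For \eqref{eq:zeta} use $|X+Y|^2=2\Sigma-|U|^2$.
\end{proof}

The potential associated with \eqref{eq:da} is
\begin{equation}\label{eq:v}
v(a)=\int_a^1\frac{u(1-u^2)}{2-u^2}\,du=\frac{1-a^2-\log(2-a^2)}2,\qquad 0\leq a\leq1 .
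\end{equation}
It decreases from $v(0)=I$ to $v(1)=0$.

\section{Proof of Theorem \ref{thm:no}}

For part (i) we work in forward time and construct a moving ball around the origin which no solution can enter. For part (ii) we work in reversed time and show that a single trajectory stays ahead of all others for an exponentially long time.

\subsection{Proof of part (i)}
Put $\beta=(n+3)/2$ and $m=n/3$. By Lemma \ref{lem:local} we may assume that $F>\beta$ everywhere. Choose $\rho>0$ smaller than the distance from $\A_0$ to the origin. For $z\in\R^n$ and $p>0$ write
\[
q=|z|^2,\qquad \xi=q/p,\qquad \kappa=1+2\xi/m,\qquad A=\beta(1+2\kappa-\kappa^2).
\]
Let $(z_t,p_t)$ solve
\[
dz=-\frac{\beta\kappa^2}{p}z\,dt+dW,\qquad dp=(A-n)\,dt-2z\cdot dW,
\]
with $z_0=0$ and $p_0=\rho^2$, up to the time $t_*$ at which it leaves every compact subset of $\{p>0\}$. Then $dq=(n-2\beta\kappa^2\xi)\,dt+2z\cdot dW$, so $R^2=p+q$ is differentiable, with
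\begin{equation}\label{eq:R}
\frac d{dt}R^2=A-2\beta\kappa^2\xi\leq2\beta .
\end{equation}
The ball with center $z$ and radius $R$ contains the origin, at distance $p/(R+|z|)$ from its boundary.

\textbf{Step 1: no solution enters the ball.} Let $\phi=\phi_t(x)$ with $x\in\A_0$. The function $|\phi-z|^2-R^2$ is continuously differentiable and is positive at time zero. If it vanishes, then $2\phi\cdot z=|\phi|^2-p$, and its derivative is
\begin{multline*}
F(|\phi|)\Big(1+\frac p{|\phi|^2}\Big)+\beta\kappa^2\Big(\frac{|\phi|^2}p-1-2\xi\Big)-A+2\beta\kappa^2\xi\\
>\beta\Big(\frac p{|\phi|^2}+\kappa^2\frac{|\phi|^2}p-2\kappa\Big)\geq0 .
\end{multline*}
So it has no first zero. Therefore $|\phi_t(x)|\geq p_t/(2R_t)$ for all $x\in\A_0$ and $t<t_*$.

\textbf{Step 2: the ball does not collapse.} Let $V=2\log p-\log(q+mp)$ and $u=(m-1)/(\xi+m)$. By It\^o's formula, the drift of $V$, multiplied by $p$, equals
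\begin{multline*}
2(A-n)-4\xi-\frac{n-2\beta\kappa^2\xi+m(A-n)}{\xi+m}+2\xi u^2\\
=2\beta\kappa-2n+nu-4\xi+2\xi u^2 .
\end{multline*}
Here we used $2\xi=m(\kappa-1)$. Substituting $n=3m$, $2\beta=3m+3$ and $mu=m-1-\xi u$, this becomes
\[
\xi\Big(2+\frac6m-3u+2u^2\Big)\geq0 .
\]
Thus $V$ is a local submartingale. Fix $T<\infty$. By \eqref{eq:R}, $p$ and $q$ are bounded on $[0,t_*\wedge T)$, and $V\leq\log(p/m)$ is bounded above there by a constant. So $V$ has a finite limit at $t_*\wedge T$, and $p\geq me^V$ stays away from zero. Hence $t_*=\infty$ almost surely, and Step 1 completes the proof. \qed

\subsection{Proof of part (ii)}
Fix $0<\theta<I$ and put
\[
\eta=e^{-\theta n},\qquad \alpha=2+\eta .
\]
By part (i) and Lemma \ref{lem:local}, it suffices to show that $F$ is safe when
\begin{equation}\label{eq:hyp}
F\text{ is flat and }F\geq n/2+\eta\text{ everywhere}.
\end{equation}
The main ingredient is the following proposition, which is proved in Section \ref{sec:lead}.

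\begin{proposition}\label{prop:lead}
There are $\Lambda>1$ and $n_0$, depending only on $\theta$, such that the following holds for $n\geq n_0$ and all $F$ satisfying \eqref{eq:hyp}. Let $Y$ be a trajectory started at time zero from a fixed point of norm $\Lambda$, and set it equal to $0$ after it dies. Then $|Y|^\alpha$ is a supermartingale, and there is a finite stopping time $\sigma$ such that
\begin{enumerate}
\item[(i)] every trajectory $X$ with $|X_0|\leq1$ satisfies $|X_t|\leq|Y_t|$ at all times $t\leq\sigma$ at which it is alive;
\item[(ii)] $E|Y_\sigma|^\alpha\leq1/2$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:escape}
Under the assumptions of Proposition \ref{prop:lead}, the probability that some trajectory with $|X_0|\leq r$ ever has norm greater than $R$ is at most $2(\Lambda r/R)^\alpha$.
\end{lemma}

\begin{proof}
Put $\sigma_0=0$ and $\rho_0=r$. Given $\sigma_i$ and $\rho_i>0$, start a trajectory $Y^i$ at time $\sigma_i$ from $(\Lambda\rho_i,0,\ldots,0)$. Let $\sigma_{i+1}$ be the time given by Proposition \ref{prop:lead}, after shifting and scaling, and let $\rho_{i+1}=|Y^i_{\sigma_{i+1}}|$. If $\rho_{i+1}=0$ we stop, and set all later $\rho_j$ equal to zero.

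By induction, every living trajectory with $|X_0|\leq r$ satisfies $|X|\leq|Y^i|$ on $[\sigma_i,\sigma_{i+1}]$, and $E\rho_i^\alpha\leq2^{-i}r^\alpha$. In particular $\rho_i\to0$ almost surely, so none of these trajectories is alive after $\sup_i\sigma_i$. By the maximal inequality for supermartingales, $Y^i$ reaches norm $R$ with probability at most $2^{-i}(\Lambda r/R)^\alpha$. Now sum over $i$.
\end{proof}

We can now finish the proof. Fix $T,R>0$, and suppose that $\tau_x<T/n$ for some $x$ with $|x|>R$. Reversing time, we obtain $t_0<T$ and a nonvanishing solution $X$ of \eqref{eq:back} on $(t_0,T]$, with $X_t\to0$ as $t\downarrow t_0$ and $|X_T|>R$. Outside the ball of radius $h$ the drift is at most $1/h$. Together with L\'evy's modulus of continuity, this gives, for all small $h$,
\[
|X_t|\leq2h+\sup_{t_0\leq u\leq t}|w_t-w_u|\leq h\log(1/h),\qquad t_0<t\leq t_0+h^2 .
\]
So for all small $h$ there is an integer $j\leq T/h^2$ such that some trajectory, started at time $jh^2$ in the ball of radius $h\log(1/h)$, has norm greater than $R$ later on. By Lemma \ref{lem:escape}, the probability of this is at most
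\[
2(Th^{-2}+1)\big(\Lambda h\log(1/h)/R\big)^\alpha .
\]
This tends to zero with $h$, because $\alpha>2$. By Fatou's lemma our supposition has probability zero. As $T$ and $R$ were arbitrary, $F$ is safe. \qed

\section{Proof of Proposition \ref{prop:lead}}\label{sec:lead}

We begin with an overview. An adapted trajectory overtakes $Y$ at a rate of about $e^{-In}$, by an exponential supermartingale built from $v$. The difficulty is that we must control all trajectories at once. A net of the unit ball has exponentially many points, which is too many. However, as long as $X$ stays behind $Y$, the direction of $Y-X$ is attracted to the span of a bounded number of recent positions of $Y$. So a net whose size does not depend on $n$ is enough.

Choose $\delta\in(0,1/10)$ so small that
\[
\theta_1:=(1-\delta)\big(v(2\delta)-v(1-3\delta)\big)>\theta .
\]
Further constants will be chosen in the order $\lambda,T,L,\ep,S,\Lambda,\omega,h$. They, and the constants $C$ below, depend only on $\theta$. We take $n$ large after all of them have been fixed.

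\textbf{Step 1: the clock of $Y$.} Introduce the clock $s=\int_0^t|Y_u|^{-2}du$. In this section all processes, including $w$ and the filtration, are indexed by $s$. By \eqref{eq:square},
\begin{equation}\label{eq:logY}
d\log|Y|=\Big(\frac12-f(|Y|)-\frac1n\Big)ds+\frac1{\sqrt n}\,dB_s
\end{equation}
for a standard one-dimensional Brownian motion $B$. The drift lies between $-3/n$ and $-(1+\eta)/n$. Hence $s$ runs through $[0,\infty)$, and $Y$ dies at $s=\infty$, which corresponds to the finite time $t=\int_0^\infty|Y_s|^2ds$. The drift of $|Y|^\alpha$ is at most
\[
\frac\alpha n\Big(\frac\alpha2-1-\eta\Big)|Y|^\alpha\leq-\frac\eta n|Y|^\alpha .
\]
So $|Y|^\alpha$ is a supermartingale, and
\begin{equation}\label{eq:moment}
E|Y_s|^\alpha\leq\Lambda^\alpha e^{-\eta s/n}.
\end{equation}

We record two estimates, valid conditionally on $\F_{s_0}$ for any $s_0$. First, by \eqref{eq:logY} and the Gaussian tail bound, for every $T$ there is $L$ such that
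\begin{equation}\label{eq:E1}
L^{-1}\leq|Y_s|/|Y_{s_0}|\leq L\qquad\text{for }s_0\leq s\leq s_0+T
\end{equation}
with probability at least $1-e^{-n}$. Second, if $0<\omega<1/2$ and $h$ is small enough in terms of $\omega$, then
\begin{equation}\label{eq:E2}
|Y_s-Y_{s_0}|\vee|w_s-w_{s_0}|\leq\omega|Y_{s_0}|\qquad\text{for }s_0\leq s\leq s_0+h
\end{equation}
with probability at least $1-e^{-n}$. To see this, scale so that $|Y_{s_0}|=1$. While $1/2\leq|Y|\leq2$, the drift in \eqref{eq:back} is at most $2$, and clock time $h$ takes at most $4h$ units of the time $t$. So \eqref{eq:E2} holds if $h<\omega/16$ and $w$ moves by at most $\omega/2$ during a time $t\leq4h$. Doob's inequality for $\exp(n|w|^2/(16h))$ shows that the latter fails with probability at most $2^{n/2}e^{-n\omega^2/(64h)}$.

We will have $\Lambda>2/\delta$. By \eqref{eq:low}, every trajectory with $|X_0|\leq1$ then starts with $a(X_0,Y_0)>1-\delta$. Let
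\[
s_X=\inf\{s:X\text{ is alive and }a(X_s,Y_s)<\delta\},\qquad \sigma=\inf_{|X_0|\leq1}s_X .
\]
By continuous dependence the second infimum may be taken over a countable dense set, so $\sigma$ is a stopping time. With $Y_\infty=0$, assertion (i) holds. It remains to prove (ii).

\textbf{Step 2: one adapted trajectory.} Let $\hat X$ be an adapted trajectory started at clock time $s_0$, and let $\hat a=a(\hat X,Y)$. While $\hat a$ lies in
\[
J=[\delta/2,\,1-\delta/2],
\]
we have $\delta|Y|/4\leq|\hat X|<|Y|$ by \eqref{eq:low}. In \eqref{eq:da} the main drift term is then at least $\hat a(1-\hat a^2)/\Sigma$, and $|\zeta|^2\leq2(2-\hat a^2)/\Sigma$. By It\^o's formula and \eqref{eq:v}, the drift in the clock $s$ of $\exp(n(1-\delta)v(\hat a))$ is at most this process times
\[
-n\delta(1-\delta)\,\frac{|Y|^2}{\Sigma}\,\frac{\hat a^2(1-\hat a^2)^2}{2-\hat a^2}+C .
\]
Since $\Sigma\leq2|Y|^2$, this is at most $-n\lambda$ for some $\lambda=\lambda(\delta)>0$ and all large $n$. Put
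\[
\Psi_s=(1-\delta)\big(v(\hat a_s)-v(\hat a_{s_0})\big)+\lambda(s-s_0).
\]
Then $e^{n\Psi}$ is a supermartingale until $\hat a$ leaves $J$. We call $\hat X$ \emph{bad} if there is $s\geq s_0$ such that $\hat a\in J$ on $[s_0,s]$ and $\Psi_s\geq\theta_1$. Thus
\begin{equation}\label{eq:bad}
P(\hat X\text{ is bad}\mid\F_{s_0})\leq e^{-\theta_1n}.
\end{equation}
Fix an integer $T$ with $\lambda(T-1)\geq2I$, and then fix $L$ as in \eqref{eq:E1}.

\textbf{Step 3: stability.} We claim that there is $\ep\in(0,1)$ with the following pathwise property. Suppose that \eqref{eq:E1} holds, and that a trajectory $X$ has $a=a(X,Y)\in[\delta,1-\delta]$ on $[s_0,s']$, where $s'\leq s_0+T$. Let $\hat X\neq Y$ be a trajectory with
\begin{equation}\label{eq:close}
|\hat X_{s_0}-X_{s_0}|\leq\ep|Y_{s_0}|,\qquad|\hat\ee_{s_0}-\ee_{s_0}|\leq\ep,
\end{equation}
where $\hat\ee$ is the direction of $\hat U=Y-\hat X$. Then $|\hat a-a|\leq\delta/2$ on $[s_0,s']$.

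Indeed, scale so that $|Y_{s_0}|=1$. On $[s_0,s']$ the norms of $X$ and $Y$ lie in $[\delta/(2L),L]$, and the interval lasts at most $L^2T$ in the time $t$. Lemma \ref{lem:two}, applied to $X$ and $\hat X$, and Gronwall's inequality give $|\hat X-X|\leq C\ep$, provided $\ep$ is so small that this keeps $|\hat X|\geq\delta/(4L)$. By \eqref{eq:U}, the vectors $u=U/|U_{s_0}|$ and $\hat u=\hat U/|\hat U_{s_0}|$ satisfy
\[
\dot u=\mathsf M(X,Y)u+O(|u|/n),\qquad \dot{\hat u}=\mathsf M(\hat X,Y)\hat u+O(|\hat u|/n).
\]
In the region considered, $\mathsf M$ is bounded and Lipschitz in operator norm, with constants independent of $n$. A second use of Gronwall's inequality gives $1/C\leq|u|,|\hat u|\leq C$ and $|u-\hat u|\leq C(\ep+1/n)$. The claim follows from the second formula in \eqref{eq:a}.

\textbf{Step 4: a net of bounded size.} Choose an integer $S$, then $\Lambda>2/\delta$ and $\omega<1/2$, so that
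\begin{equation}\label{eq:choice}
e^{-\delta^2S/8}+\frac1{\Lambda-1}+\frac{4\omega}\delta\leq\frac\ep{20}.
\end{equation}
Take $h$ as in \eqref{eq:E2}, with $1/h$ an integer. We will decrease $\omega$ and $h$ once more in Step 5. We call the multiples of $h$ \emph{grid times}. For a grid time $s_0$, let $\mathcal V(s_0)$ be the linear span of the vectors $Y_s$ at the grid times $s\in[(s_0-S)^+,s_0]$. Its dimension is at most $S/h+1$.

Suppose that \eqref{eq:E2} holds at all these grid times, and that $X$ is a trajectory with $|X_0|\leq1$ which is alive and has $a\geq\delta$ on $[0,s_0]$. We show that
\begin{equation}\label{eq:span}
\operatorname{dist}(\ee_{s_0},\mathcal V(s_0))\leq\ep/20 .
\end{equation}
Put $\mathbf y=Y/|Y|$. By the first equality in \eqref{eq:U},
\[
\frac{d\ee}{ds}=\mu\big(\mathbf y-(\mathbf y\cdot\ee)\ee\big),\qquad \mu=\frac{(k_X-k_Y)|Y|^3}{|U|}.
\]
Since $a\geq\delta$, we have $\Delta=|Y|^2-|X|^2\geq\delta|U||Y|$. Hence
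\[
\mathbf y\cdot\ee=\frac{\Delta+|U|^2}{2|U||Y|}\geq\frac\delta2 .
\]
Flatness gives $-(f(r)/r^2)'\geq1/(2r^3)$, and so
\[
k_X-k_Y\geq\frac{\Delta}{4|X|^2|Y|^2},\qquad \mu\geq\frac\delta4 .
\]
Note that no lower bound on $|X|$ is needed here. Let $\Pi$ be the orthogonal projection onto $\mathcal V(s_0)^\perp$. On $[(s_0-S)^+,s_0]$ we have $|\Pi\mathbf y|\leq2\omega$ by \eqref{eq:E2}, and therefore, almost everywhere,
\[
\frac d{ds}|\Pi\ee|\leq\mu\Big(2\omega-\frac\delta2|\Pi\ee|\Big).
\]
So the positive part of $|\Pi\ee|-4\omega/\delta$ decays at least at the exponential rate $\delta^2/8$. If $s_0\geq S$, this and \eqref{eq:choice} give \eqref{eq:span}. If $s_0<S$, then $Y_0\in\mathcal V(s_0)$, so $|\Pi\ee_0|=|\Pi X_0|/|U_0|\leq1/(\Lambda-1)$, and \eqref{eq:span} follows again.

Using the Gram--Schmidt procedure, choose an $\F_{s_0}$-measurable $\ep/10$-net of the unit sphere of $\mathcal V(s_0)$, with at most $(30/\ep)^{S/h+1}$ elements. Let $\mathcal N(s_0)$ be the family of trajectories started at clock time $s_0$ from the nonzero points
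\[
Y_{s_0}-\ell\,|Y_{s_0}|\,\hat\ee,
\]
where $\hat\ee$ belongs to the net and $\ell\leq3$ is a positive multiple of $\ep/2$. These trajectories are adapted, and there are at most $C$ of them. By \eqref{eq:span} and $|U|\leq2|Y|$, for every $X$ as above some $\hat X\in\mathcal N(s_0)$ satisfies \eqref{eq:close}.

\textbf{Step 5: all trajectories at once.} Let $k\geq0$ be an integer and put $k_0=(k-T-S)^+$. Let $\mathcal B_k$ be the event that, for some grid time $s_0\in[k_0,k+1]$, either \eqref{eq:E1} fails, or \eqref{eq:E2} fails, or $\mathcal N(s_0)$ contains a bad trajectory. By Step 1 and \eqref{eq:bad},
\begin{equation}\label{eq:Bk}
P(\mathcal B_k\mid\F_{k_0})\leq Ce^{-\theta_1n}.
\end{equation}
We show that
\begin{equation}\label{eq:incl}
\{k\leq\sigma<k+1\}\subset\mathcal B_k .
\end{equation}

Suppose that $k\leq\sigma<k+1$, and that \eqref{eq:E1} and \eqref{eq:E2} hold at all the grid times in question. Choose $X$ with $s_X\in[k,k+1)$. Let $s^-$ be the last time before $s_X$ at which $a=1-\delta$, and put $s^*=\max(s^-,s_X-T)$. On $[s^*,s_X]$ we have $a\in[\delta,1-\delta]$, and hence $|X|\geq\delta|Y|/2$.

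Consider the part of $[s^*,s_X]$ between two consecutive grid times. There $X$ and $Y$ move by at most $C_\delta(\omega+h)|Y|$, by \eqref{eq:E2} and \eqref{eq:back}. Also $\ee$ moves by at most $C_\delta h$, by Lemma \ref{lem:two}. Here $C_\delta$ depends only on $\delta$. In view of \eqref{eq:a}, we may take $\omega$ and $h$ so small that $a$ changes by at most $\delta$ on such a part.

Let $s_0$ be the first grid time with $s_0\geq s^*$. If $s^*=s^-$, we conclude that $s_0<s_X$ and $a_{s_0}\geq1-2\delta$. Otherwise $s_X-s_0\geq T-1$. By Steps 3 and 4 there is $\hat X\in\mathcal N(s_0)$ with $|\hat a-a|\leq\delta/2$ on $[s_0,s_X]$. So $\hat a$ stays in $J$ on this interval, and $\hat a_{s_X}\leq2\delta$. In the first case $\hat a_{s_0}\geq1-3\delta$, so that $\Psi_{s_X}\geq\theta_1$. In the second case
\[
\Psi_{s_X}\geq-I+\lambda(T-1)\geq I\geq\theta_1 .
\]
In both cases $\hat X$ is bad. This proves \eqref{eq:incl}.

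\textbf{Step 6: summation.} By \eqref{eq:logY}, each conditional moment of
\[
\sup_{k_0\leq s\leq k+1}|Y_s|/|Y_{k_0}|
\]
given $\F_{k_0}$ is bounded uniformly in $k$ and $n$. Fix $\theta_2\in(\theta,\theta_1)$. H\"older's inequality, \eqref{eq:Bk} and \eqref{eq:incl} give
\[
E\big[|Y_\sigma|^\alpha;\,k\leq\sigma<k+1\big]\leq Ce^{-\theta_2n}E|Y_{k_0}|^\alpha .
\]
Summing over $k$ and using \eqref{eq:moment}, we obtain
\[
E|Y_\sigma|^\alpha\leq Ce^{-\theta_2n}\,\frac n\eta=Cn\,e^{-(\theta_2-\theta)n},
\]
which is at most $1/2$ for large $n$. \qed

\section{Proof of Theorems \ref{thm:half} and \ref{thm:hit}}\label{sec:hit}

Our strategy is to smooth the drift near the origin and to release a solution of the reversed equation from the origin at every instant. At any given time these solutions form a curve. The farthest point of the curve always has a neighbor which may overtake it. This gives the curve an outward drift which does not depend on the smoothing. Throughout, $n\geq2$.

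Let $0<\ell\leq1/4$, $H>0$ and $0<g,p\leq1$. We say that $F$ has the \emph{overtaking property} with parameters $(\ell,H,g,p)$ if the following holds for every $r>0$. Let $X,Y$ be trajectories started from fixed points $x,y$ with
\[
|x|\leq|y|=r,\qquad|x-y|=\ell r .
\]
Then with probability at least $p$ there is $t\leq Hr^2$ such that $|X|$ and $|Y|$ stay in $(r/2,2r)$ on $[0,t]$, and
\[
|X_t|^2-|Y_t|^2\geq gr^2 .
\]
The next two propositions are proved in Section \ref{sec:over}.

\begin{proposition}\label{prop:crude}
For every $n\geq2$ there are parameters with which every $F\leq n$ has the overtaking property.
\end{proposition}

\begin{proposition}\label{prop:sharp}
Let $\theta>I$. For all large $n$ there are parameters with $ngp/(4H)\geq e^{-\theta n}$, with which every flat $F$ has the overtaking property.
\end{proposition}

For $\ep>0$ replace the drift in \eqref{eq:back} by the bounded Lipschitz field
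\[
-f(|x|)\frac{x}{(|x|\vee\ep)^2}.
\]
Let $X^\ep_{u,t}$ be the position at time $t$ of the solution started from the origin at time $u$. It is continuous in $(u,t)$. Define
\[
\Gamma_t=\{X^\ep_{u,t}:0\leq u\leq t\},\qquad M_t=\max_{x\in\Gamma_t}|x|,\qquad \sigma^\ep_R=\inf\{t:M_t=R\}.
\]
The set $\Gamma_t$ is a curve containing the origin, and $M$ is continuous. A solution which lies on $\Gamma$ at some time stays on $\Gamma$ afterwards.

\begin{lemma}\label{lem:curve}
Suppose that $F\leq n$ has the overtaking property, and that
\[
F\leq\frac n2+\frac{ngp}{4H}\qquad\text{everywhere}.
\]
Then $E\sigma^\ep_R\leq KR^2$ whenever $4\ep\leq R$, where $K$ depends only on $n$ and the parameters.
\end{lemma}

\begin{proof}
We define stopping times $0=t_0<t_1<\cdots$. Given $t_i$, let $r=M_{t_i}$.

\emph{Case 1}: $r\geq2\ep$. Choose $y\in\Gamma_{t_i}$ with $|y|=r$. Since the curve joins $y$ to the origin, it contains a point $x$ with $|x-y|=\ell r$, and $|x|\leq r$. To make these choices measurable, take the smallest value of $u$ each time. Let $Y$ be the solution through $y$. Let $t_{i+1}$ be the first time $t>t_i$ at which
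\[
M_t^2-|Y_t|^2\geq gr^2,\quad\text{or}\quad|Y_t|\notin(r/2,2r),\quad\text{or}\quad t=t_i+Hr^2 .
\]
The smoothing has no effect outside the ball of radius $r/2$. So by the overtaking property, the first alternative holds at $t_{i+1}$ with conditional probability at least $p$. We always have $M\geq|Y|$, and by \eqref{eq:square} the drift of $|Y|^2$ is at least $-gp/(2H)$. Hence
\[
E[M_{t_{i+1}}^2\mid\F_{t_i}]\geq r^2-\frac{gp}{2}r^2+gpr^2=r^2+\frac{gp}2r^2 .
\]
Moreover $t_{i+1}-t_i\leq Hr^2$ and $M_{t_{i+1}}^2\leq5r^2$.

\emph{Case 2}: $r<2\ep$. Let $t_{i+1}$ be the next time at which $M=4\ep$, so that $M^2$ increases by at least $12\ep^2$. The smoothed drift is at most $1/\ep$. Thus $M_{t+\ep^2}\geq4\ep$ whenever $|w_{t+\ep^2}-w_t|\geq5\ep$. It follows that $E[t_{i+1}-t_i\mid\F_{t_i}]\leq C(n)\ep^2$.

In both cases, for some $c>0$ depending only on $n$ and the parameters,
\[
E[M_{t_{i+1}}^2-M_{t_i}^2\mid\F_{t_i}]\geq c\,\big(\ep^2+E[t_{i+1}-t_i\mid\F_{t_i}]\big).
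\]
Let $i^*$ be the first $i$ with $M_{t_i}\geq R$. Then $M_{t_i}^2\leq5R^2$ for all $i\leq i^*$. Summing over $i<i^*$ gives $Ei^*<\infty$ and $Et_{i^*}\leq5R^2/c$. Finally, $\sigma_R^\ep\leq t_{i^*}$.
\end{proof}

\begin{lemma}\label{lem:steer}
Suppose that $E\sigma^\ep_R\leq KR^2$ for all small $\ep$. Let $\mathbf B$ be a closed ball of positive radius which does not contain the origin. Then $P(\tau(\mathbf B)<\infty)\geq p_0$, where $p_0>0$ depends only on $n$, $K$, an upper bound for $F$, and the rescaled ball $R^{-1}\mathbf B$.
\end{lemma}

\begin{proof}
By scaling let $R=1$, and put $T=2K+1$. With probability at least $1/2$ we have $\sigma_1^\ep\leq2K$. At that time choose $y\in\Gamma$ with $|y|=1$. Since $n\geq2$, we can join $y$ to the center of $\mathbf B$ by a path of bounded length which stays at distance at least $2d$ from the origin. Here $d>0$ depends only on $\mathbf B$ and is smaller than its radius. Run through this path at constant speed during $[\sigma^\ep_1,T]$. The speed is bounded, and so is the drift within distance $d$ of the path. By Girsanov's theorem, the solution through $y$ follows the path within distance $d$ with conditional probability at least $2p_0$, for some $p_0>0$ with the stated dependence. Thus for all small $\ep$,
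\[
P(X^\ep_{u,T}\in\mathbf B\text{ for some }u\leq T)\geq p_0 .
\]

Take $\ep=1/N$ and reverse time. On this event, a solution of the smoothed forward equation starts in $\mathbf B$ and reaches the origin by time $T/n$. It solves \eqref{eq:flow} until its norm is $1/N$. Hence $P(\tau^{(N)}(\mathbf B)\leq T/n)\geq p_0$. These events decrease to $\{\tau(\mathbf B)\leq T/n\}$ as $N\to\infty$.
\end{proof}

With the parameters of Proposition \ref{prop:crude}, we define
\[
\eta_n=\min\Big(\frac n2,\frac{ngp}{4H}\Big).
\]

\begin{proof}[Proof of Theorem \ref{thm:half}]
Apply Lemmas \ref{lem:curve} and \ref{lem:steer} to the ball with center $(2R,0,\ldots,0)$ and radius $R$. We get $p_0>0$ such that, for every $R>0$,
\begin{equation}\label{eq:half}
P\big(\tau(\{x_1\geq R\})<\infty\big)\geq p_0 .
\end{equation}
Fix $t$ and let $R=1+2\sup_{u\leq t}|W_u|+nt$. Solve \eqref{eq:flow} backwards from time $t$, starting at a point of $\{x_1\geq R\}$. The drift is at most $n$ on $\A_0$, so this solution stays in $\A_0$ down to time zero. Hence, on $\{\tau(\A_0)>t\}$, the set $\phi_t(\A_0)$ contains $\{x_1\geq R\}$. By \eqref{eq:half} and the independence of Brownian increments,
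\[
P(G_{\A_0,F,n}\mid W_u,\,u\leq t)\geq p_0 .
\]
As $t\to\infty$, the left side tends almost surely to the indicator of $G_{\A_0,F,n}$. So this indicator equals one almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hit}]
In case (i), choose $R>0$ so small that $\tilde F=F(\cdot\wedge R)$ is at most $n/2+\eta_n$. By Proposition \ref{prop:crude}, Lemma \ref{lem:curve} applies to $\tilde F$. In case (ii) we may assume $F(0)\geq n/2$, by case (i). Choose $R$ so small that $\tilde F$ is flat and at most $n/2+e^{-\theta n}$. By Proposition \ref{prop:sharp}, Lemma \ref{lem:curve} again applies to $\tilde F$.

The time $\sigma_R^\ep$ is the same for $F$ and $\tilde F$, since the curve stays in the ball of radius $R$ until then. So Lemma \ref{lem:steer} applies to $F$, with $\mathbf B$ any closed ball contained in $\A_0$.
\end{proof}

\section{Proof of Propositions \ref{prop:crude} and \ref{prop:sharp}}\label{sec:over}

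In both proofs we may take $r=1$, by scaling.

\begin{proof}[Proof of Proposition \ref{prop:crude}]
Take $\ell=g=1/4$ and $H=1/200$. Since $n\geq2$, there is a path $(\pi_t)_{t\leq H}$ on the unit sphere from $y$ to $4(x-y)$, with speed at most $4/H$. By the Cameron--Martin theorem, the event
\[
\sup_{t\leq H}|w_t-(\pi_t-y)|\leq1/100
\]
has probability at least some $p=p(n)>0$. The drift is at most $2$ outside the ball of radius $1/2$. So on this event $Y_t$ and $X_t$ stay within $1/50$ of $\pi_t$ and $\pi_t+x-y$ respectively, and their norms stay in $(1/2,2)$. At time $H$ we have $|Y_H|\leq1.02$ and $|X_H|\geq1.23$, whence $|X_H|^2-|Y_H|^2\geq1/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We change the measure so that $a$ is pushed over the potential barrier while $\Sigma$ stays constant. Choose $\delta\in(0,1/4)$ with $I+3\delta<\theta$, and take $\ell=1/n$ and $H=4/\delta$. Constants $C$ depend only on $\delta$. Let $\gamma=-v'$ on $[0,1]$ and $\gamma=0$ elsewhere. This function is nonnegative and Lipschitz, and its integral is $I$.

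Note that $a_0\geq0$. Let $\sigma$ be the first time at which $a=-\delta/2$, or one of $|X|,|Y|$ leaves $(1/2,2)$, or $t=H$. Define the bounded process
\[
b_t=-(\gamma(a_t)+\delta)\,\zeta_t\,\mathbf 1_{\{t\leq\sigma\}} .
\]
By Girsanov's theorem there is a probability measure $Q$ on $\F_H$ under which $\tilde w_t=w_t-\int_0^tb_u\,du$ has the law that $w$ has under $P$, and
\begin{equation}\label{eq:RN}
\frac1n\log\frac{dP}{dQ}=-\int_0^\sigma b\cdot d\tilde w-\frac12\int_0^\sigma|b|^2dt .
\end{equation}
Below, $o(1)$ denotes a quantity whose supremum over $[0,\sigma]$ tends to zero in $Q$-probability as $n\to\infty$, uniformly in $x$, $y$ and $F$. The integral of a bounded process against $\tilde w$ has quadratic variation $O(1/n)$, so it is $o(1)$.

By Lemma \ref{lem:two}, on $[0,\sigma]$ we have
\begin{equation}\label{eq:Usize}
1/(Cn)\leq|U|\leq C/n .
\end{equation}
By \eqref{eq:zeta}, this gives $b\cdot(X+Y)=O(n^{-2})$. Then \eqref{eq:DS} shows that $\Sigma=2+o(1)$. Consequently
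\[
|X|=1+o(1),\qquad|Y|=1+o(1),\qquad|\zeta|^2=2-a^2+o(1).
\]
Inserting this in \eqref{eq:da}, we find $a_t=a_0-\int_0^t\psi(a_u)\,du+o(1)$, where for $-1\leq a\leq\sqrt2$,
\[
\psi(a)=(\gamma(a)+\delta)(2-a^2)-\frac{a(1-a^2)}2=\frac{|a(1-a^2)|}2+\delta(2-a^2).
\]
Extend $\psi$ by a constant to the left of $-1$. It is Lipschitz and at least $\delta/2$ on $(-\infty,\sqrt2]$. Let $\bar a$ solve $d\bar a/dt=-\psi(\bar a)$ with $\bar a_0=a_0$. By Gronwall's inequality $a=\bar a+o(1)$, while $\bar a_H\leq\sqrt2-2<-1/2$. So with $Q$-probability tending to one, $\sigma<H$, both norms stay close to $1$, and $a_\sigma=-\delta/2$.

It remains to estimate the density. The second formula for $\psi$ shows that $(\gamma(a)+\delta)(2-a^2)\leq2\psi(a)$. Therefore
\begin{align*}
\frac12\int_0^\sigma|b|^2dt&\leq\int_0^\sigma(\gamma(\bar a)+\delta)\psi(\bar a)\,dt+o(1)\\
&=\int_{\bar a_\sigma}^{a_0}(\gamma(u)+\delta)\,du+o(1)\leq I+2\delta+o(1).
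\end{align*}
By \eqref{eq:RN}, for large $n$ there is an event of $Q$-probability at least $1/2$ on which $a_\sigma=-\delta/2$, both norms stay in $(1/2,2)$ up to time $\sigma$, and $dP/dQ\geq e^{-(I+3\delta)n}$. On this event, \eqref{eq:a} and \eqref{eq:Usize} give $|X_\sigma|^2-|Y_\sigma|^2\geq1/(Cn)$. Thus the overtaking property holds with
\[
g=\frac1{Cn},\qquad p=\frac12e^{-(I+3\delta)n}.
\]
Since $I+3\delta<\theta$, we have $ngp/(4H)\geq e^{-\theta n}$ for large $n$.
\end{proof}

\end{document}
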